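\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{x}}
\newcommand{\Z}{\mathbf{z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\inp}[2]{\left\langle #1,#2\right\rangle}
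\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\End}{End}

\title{On the Impossibility of Almost-Global Consensus over Directed Networks on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every connected undirected graph, the standard consensus dynamics on a sphere of dimension at least two, or on a simply connected real Stiefel manifold, reach agreement from almost every initial state. We ask whether any closed manifold has this property for all strongly connected \emph{directed} graphs, and we prove that none does. For every closed connected Riemannian manifold of positive dimension and every smooth pairwise coupling that agrees with the logarithm map to second order, there is an unweighted, regular, strongly connected digraph on which an open set of initial states never approaches consensus. With positive doubly stochastic weights, the probability of failure can be made arbitrarily close to one. On the sphere in $\R^d$ we give a direct construction with $4d+3$ agents, which is optimal up to a constant factor. The counterexamples hold in continuous time and for small stepsizes. Those previously known on spheres concern $d\le3$. The two main steps are (i) a restricted secant inequality around a non-consensus orbit, obtained from the holonomy of the manifold, and (ii) a maximum-norm invariance estimate that lets chains of agents compute geodesics.
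\end{abstract}

\section{Introduction}\label{sec:intro}

Agents in Euclidean space that move toward their neighbors reach agreement on every strongly connected graph, whether or not the links are bidirectional \cite{moreau}. In attitude synchronization, oscillator networks and decentralized optimization with orthogonality constraints, the states lie instead on a closed (compact and boundaryless) manifold $\M$ \cite{sepulchre,lohe,chen}. Topology then rules out convergence from all initial states, and the natural goal is \emph{almost-global consensus}: convergence from all initial states outside a set of measure zero.

The usual consensus dynamics on $\M$ have the form
\begin{equation}\label{eq:flow}\tag{C-M}
\dot x_i=\sum_{j=1}^N a_{ij}\,f(x_i,x_j),\qquad x_i\in\M,\quad i=1,\dots,N,
\end{equation}
where $a_{ij}\ge0$ and the coupling $f(x,y)\in\T_x\M$ pulls $x$ toward $y$. On the unit sphere $\Sph^{d-1}\subset\R^d$, the standard choice is the high-dimensional Kuramoto model
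\begin{equation}\label{eq:sphere}\tag{C-S}
\dot x_i=\p_{x_i}\sum_{j=1}^N a_{ij}x_j,\qquad \p_x:=I_d-xx^\top .
\end{equation}
If the weights are symmetric and the graph is connected, \eqref{eq:sphere} achieves almost-global consensus for every $d\ge3$ \cite{mtg18}. So does its analogue on the Stiefel manifold $\St(d,r)=\{x\in\R^{d\times r}:x^\top x=I_r\}$ for $r\le d-2$ \cite{mtg20,mb}. The proofs rely on a potential function, which exists because $a_{ij}=a_{ji}$. This leaves a basic question. \emph{Is there a closed manifold, for instance a sphere of large dimension, on which \eqref{eq:flow} achieves almost-global consensus over every strongly connected directed graph?}

We show that there is none. Chen, Garcia, Hong and Shahrampour \cite{chen} studied the local rate of consensus on $\St(d,r)$ for undirected graphs. They compare the dynamics with Euclidean averaging through second-order approximations, confine the agents to a maximum-norm region, and replace strong convexity by a \emph{restricted secant inequality} (RSI) toward the nearest consensus point. The RSI needs no potential function, and it applies to sets other than the consensus set. We use it, along with estimates that resemble their other two tools, to certify that a directed network stays away from consensus. Our contributions are the following.
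\begin{enumerate}
\item We show that a directed network can evaluate any finite composition of geodesic interpolations to any precision (Proposition~\ref{prop:realize}). The proof is a maximum-norm secant inequality for a chain of agents (Lemma~\ref{lem:chain}).
\item On every simply connected closed manifold, we find such a composition that satisfies an RSI around a non-consensus orbit of the isometry group (Proposition~\ref{prop:rsi}). Although all weights are positive, holonomy supplies negative feedback.
\item We conclude that almost-global consensus fails on every closed manifold, even for unweighted regular digraphs. For doubly stochastic weights it can fail with probability at least $1-\varepsilon$ (Theorem~\ref{thm:main}).
\item For \eqref{eq:sphere} and every $d\ge2$, we construct a network of $4d+3$ agents in which an open set of states converges at a linear rate to non-consensus equilibria. No counterexample has $d$ or fewer agents (Theorem~\ref{thm:sphere}).
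\end{enumerate}

\subsection{Related Literature}

Two kinds of coupling are common. The \emph{intrinsic} one uses the logarithm map of $\M$ \cite{tron}. The \emph{extrinsic} one embeds $\M$ in Euclidean space and projects the chord $y-x$ onto the tangent space \cite{ss,chen}. Our results cover the extrinsic coupling and any smooth cutoff of the intrinsic one.

For undirected graphs, Markdahl, Thunberg and Gon\c{c}alves proved almost-global consensus on spheres \cite{mtg18} and on $\St(d,r)$ with $r\le\frac23d-1$ \cite{mtg20}. McRae and Boumal \cite{mb} reached the sharp range $r\le d-2$. A discrete-time result on spheres is in \cite{ts}. In the other direction, Markdahl \cite{markdahl} showed that long cycles are multistable when $\M$ is not simply connected, and also on some simply connected manifolds that carry a closed geodesic of locally minimal length. This obstruction is absent on the manifolds covered by the positive results.

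For directed graphs, the classical guarantee on the sphere assumes that all agents start in one open hemisphere; see \cite{ls,lifting}. Global behavior can be improved by changing the protocol, through auxiliary variables or randomized gossip \cite{ss,sepulchre}. Such protocols are not of the form \eqref{eq:flow}.

The closest work is the recent paper of Sidorenko and Thunberg \cite{st}. For the discrete-time iteration that normalizes a weighted sum of neighboring states, they construct attracting rotating motions on $\Sph^{d-1}$ for $d=2$ with $N\ge3$ and for $d=3$ with $N\ge6$. Their examples are smaller than ours in those two dimensions. We know of no earlier counterexample for $d\ge4$, or on $\St(d,r)$ with $2\le r\le d-2$. Our mechanism is different and requires no symmetry of the manifold.

Several ingredients are classical. Iterated geodesic interpolation appears in the theory of barycenters and martingales on manifolds \cite{em}. We also use inward-pointing conditions for invariant sets \cite{blanchini}, separation of time scales \cite{khalil}, quotient networks \cite{sgp}, and the fact, due to Yano, that affine vector fields on a closed manifold are Killing fields (see \cite{kn}).

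\section{Preliminaries}

\subsection{Outline of the Paper and Notation}
Section~\ref{sec:construction} describes how the networks are built. Section~\ref{sec:global} proves the RSI and the general theorem. Section~\ref{sec:sphere} treats the sphere. All proofs are in the Appendix.

Throughout, $\M$ is a smooth, closed, connected Riemannian manifold of dimension $n\ge1$, and $\M^N$ carries the product metric. We use the following notation.
\begin{itemize}
\item $\X=(x_1,\dots,x_N)$: a configuration. $\cX^*$: the set of configurations with $x_1=\dots=x_N$.
\item $\dist$, $\Exp$, $\Log$: the geodesic distance, the exponential map and its local inverse.
\item $D$: the differential. $\nabla$: the Levi-Civita derivative. $B^*$: the adjoint of a linear map $B$.
\item $\gamma_t(p,q):=\Exp_p(t\Log_pq)$: geodesic interpolation between nearby points.
\item $J_{yp}:\T_p\M\to\T_y\M$: the differential of $\Log_y$ at a nearby point $p$.
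\item $\cl C$, $\ri C$: the closure and relative interior of a nonempty convex set $C$ in a finite-dimensional space. $\rec C$: the recession cone of $\cl C$, that is, the set of $w$ with $\cl C+sw\subset\cl C$ for all $s\ge0$.
\end{itemize}
We need the following facts \cite[Sections 6 and 8]{rock}. The set $\ri C=\ri\cl C$ is nonempty. The cone $\rec C$ is closed and convex, and it contains $w$ as soon as $\cl C$ contains one ray with direction $w$. If $\rec C=\{0\}$, then $C$ is bounded.

\subsection{Network Setting}
A \emph{network} is a nonnegative matrix $A=[a_{ij}]$. Agent $i$ \emph{listens to} agent $j$ if $a_{ij}>0$, and these pairs are the arcs of the graph. We write $Y_A$ for the vector field in \eqref{eq:flow}.

\begin{assumption}\label{as:f}
The coupling $f(x,y)\in\T_x\M$ is smooth on $\M\times\M$, and
\[
f(x,y)=\Log_xy+O\big(\dist(x,y)^3\big)\qquad\text{as }\dist(x,y)\to0 .
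\]
\end{assumption}
Nothing else is assumed about distant pairs. Since $f(x,x)=0$, the diagonal of $A$ plays no role.

\begin{remark}\label{rem:examples}
Let $\M$ be a submanifold of Euclidean space with the induced metric, and let $y=\Exp_x\xi$. The acceleration of a geodesic is normal to $\M$, so the tangential part of $y-x$ is $\xi+O(\|\xi\|^3)$. Hence the extrinsic coupling satisfies Assumption~\ref{as:f}. The assumption is preserved when $f$ is multiplied by a smooth gain $1+O(\dist(x,y)^2)$. Up to a change of time scale, it therefore covers every coupling $g(x^\top y)\p_xy$ on the sphere with $g$ smooth and $g(1)>0$.
\end{remark}

A \emph{consistent scheme} for a network $A$ is an iteration $\X\mapsto\X^+$ with stepsize $\alpha$ such that, for some constant $C$, all $\X$ and all small $\alpha>0$,
\begin{equation}\label{eq:scheme}
\|\Log_{\X}\X^+-\alpha Y_A(\X)\|\le C\alpha^2\|Y_A(\X)\| .
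\end{equation}
One example is the step $\X^+=\mathrm{Retr}_{\X}(\alpha Y_A(\X))$ for a smooth retraction, as in \cite{chen}. Another, for \eqref{eq:sphere}, is the normalized iteration of \cite{ts,st} with weight matrix $I_N+\alpha A$.

\subsection{Trapping Condition}
Without a potential function, we certify non-convergence by an invariant region.

\begin{definition}[Trap]
Let $Y$ be a smooth vector field on an open subset of $\M^N$. A \emph{trap} for $Y$ is a nonempty compact set
\[
\cT=\{\X\in\Omega:\ \psi_l(\X)\le0\text{ for all }l\},
\]
where $\Omega$ is an open subset of the domain of $Y$ and the $\psi_l$ are finitely many smooth functions on $\Omega$, such that $D\psi_l(\X)[Y(\X)]<0$ whenever $\X\in\cT$ and $\psi_l(\X)=0$. It is a \emph{non-consensus trap} if $\cT\cap\cX^*=\emptyset$.
\end{definition}

\begin{lemma}\label{lem:robust}
A trap $\cT$ has nonempty interior. Moreover, there are a \emph{tolerance} $\eta>0$ and an $\alpha_0>0$ such that, whenever $\X\in\cT$ and $\|\xi-Y(\X)\|\le\eta$,
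\begin{enumerate}
\item $D\psi_l(\X)[\xi]<0$ for every $l$ with $\psi_l(\X)=0$;
\item $\Exp_{\X}(\alpha\xi)\in\cT$ for $0\le\alpha\le\alpha_0$.
\end{enumerate}
A $C^1$ curve that starts in $\cT$, and whose velocity is within $\eta$ of $Y$ while it is in $\cT$, never leaves $\cT$.
\end{lemma}

Thus a non-consensus trap for $Y_A$ refutes almost-global consensus for the flow, and for every consistent scheme with a small enough stepsize. Our main source of traps is the RSI of \cite{chen}, with $\cX^*$ replaced by another submanifold and the negative gradient replaced by $Y$.

\begin{lemma}\label{lem:tube}
Let $\cO\subset\M^N$ be a compact submanifold, and let $\bar\X$ denote the point of $\cO$ nearest to $\X$. Let $Y$ be smooth near $\cO$ and tangent to $\cO$. Suppose that, for some $c>0$, $\inp{e}{\nabla_eY}\le-2c\|e\|^2$ for all vectors $e$ normal to $\cO$. Then
\begin{equation}\label{eq:rsi}\tag{RSI}
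\inp{Y(\X)}{\Log_{\X}\bar\X}\ge c\,\dist(\X,\cO)^2
\end{equation}
near $\cO$, and the tube $\{\X:\dist(\X,\cO)^2\le s^2\}$ is a trap for every small $s>0$.
\end{lemma}

\section{The Proposed Construction}\label{sec:construction}

We first design an idealized system and then implement it by a network. Let $\delta>0$ be a constant smaller than the injectivity radius. It depends only on $\M$ and $f$, and it is fixed in Lemma~\ref{lem:chain}.

\begin{definition}[Circuit]
A \emph{circuit} with inputs $\X\in\M^m$ is a finite ordered list of \emph{gates}. Gate $g$ has a parameter $t_g\in(0,1)$ and outputs $\gamma_{t_g}(p,q)$, where each argument $p,q$ is a specified input or the output of a specified earlier gate. The circuit is defined on the open set of $\X$ for which the two arguments of every gate are at distance less than $\delta$. A \emph{circuit function} $F(\X)$ is an input or a gate output of a circuit. A \emph{circuit field} is a vector field of the form
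\begin{equation}\label{eq:cfield}
Y_i(\X)=\sum_j\Log_{x_i}F_{ij}(\X),\qquad i=1,\dots,m,
\end{equation}
with finitely many circuit functions $F_{ij}$. Its domain is the set where all $F_{ij}$ are defined and $\dist(x_i,F_{ij}(\X))<\delta$.
\end{definition}

Algorithm~\ref{alg:build} replaces each gate by a chain of agents stretched between the two arguments. The chain listens to its endpoints, but the endpoints do not listen back. This is where directed links are needed.

\begin{algorithm}[ht]
\caption{From a circuit field to a directed network}\label{alg:build}
\begin{algorithmic}[1]
\State Input: a circuit field \eqref{eq:cfield}, $\tau\in(0,1)$, an integer $L\ge2$, gains $K_1,K_2,\ldots>0$.
\State Merge the circuits of all $F_{ij}$ into one, and append a final gate $\gamma_\tau(x_i,F_{ij})$ for each $(i,j)$.
\State Create $m$ base agents, which represent the inputs $x_1,\dots,x_m$.
\For{each gate $g$, in order}
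\State Let $y_{g,0}$ and $y_{g,L}$ denote the existing agents that represent its arguments.
\State Create agents $y_{g,1},\dots,y_{g,L-1}$. Each new $y_{g,k}$ listens to $y_{g,k\pm1}$ with weight $K_g$.
\State Represent the output by $y_{g,k_g}$, where $k_g\in\{1,\dots,L-1\}$ is closest to $t_gL$.
\EndFor
\State For each $(i,j)$, base agent $i$ listens with weight $1/\tau$ to the representative of $\gamma_\tau(x_i,F_{ij})$.
\end{algorithmic}
\end{algorithm}

\subsection{Circuits in Euclidean Space}
In $\R^n$ a circuit function is a convex combination of the inputs. Its value stays in their convex hull, and its derivative with respect to each input is a nonnegative multiple of the identity. Thus no circuit can pull an extreme agent outward, amplify a perturbation in the maximum norm, or reverse its sign.

The Euclidean case does explain why the chains work. If $\dot y_k=y_{k-1}-2y_k+y_{k+1}$ with fixed endpoints, the deviations from the equally spaced positions obey the discrete heat equation. Any strictly concave sequence of bounds on these deviations is therefore preserved.

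\subsection{Circuits on a Closed Manifold: Challenges and Insights}
The first challenge is that the agents use $f$ rather than $\Log$, and that $\M$ is curved. A chain with spacing $\delta/L$ has a restoring force of order only $\delta/L^3$ against deviations comparable to that spacing. The errors must therefore be cubic in the spacing, which is what \eqref{eq:P1} below provides.

The second challenge is stability. On $\Sph^{d-1}$ with $d\ge3$, every non-consensus equilibrium of a connected undirected network is unstable, so the circuit has to create negative feedback. By \eqref{eq:P2} and \eqref{eq:P3} below, a perturbation that passes through a gate is scaled and, to leading order, parallel transported. Sending it around a loop can therefore change its direction.

\begin{lemma}\label{lem:approx}
The following hold, with constants that depend only on $\M$ and $f$.
\begin{enumerate}
\item In normal coordinates at any point, with Euclidean norm $|\cdot|$, if $\rho$ is small and $|a|,|b|\le\rho$, then
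\begin{equation}\label{eq:P1}\tag{P1}
\dist(a,b)=|a-b|+O(\rho^3),\qquad f(a,b)=b-a+O(\rho^3).
\end{equation}
\item If $\dist(y,p)$ is less than the injectivity radius, then $J_{yp}$ is invertible and
\begin{equation}\label{eq:P2}\tag{P2}
J_{yp}^*=J_{py},\qquad J_{yp}=P_{yp}+O\big(\dist(y,p)^2\big)\ \text{ as }\dist(y,p)\to0,
\end{equation}
where $P_{yp}$ is parallel transport along the shortest geodesic from $p$ to $y$.
\item Let $\dist(p,q)$ be less than the injectivity radius, $t\in(0,1)$ and $y=\gamma_t(p,q)$. The Hessian $H$ at $y$ of $\frac{1-t}2\dist(\cdot,p)^2+\frac t2\dist(\cdot,q)^2$ is self-adjoint and invertible, and
\begin{equation}\label{eq:P3}\tag{P3}
D\gamma_t(p,q)[v,w]=(1-t)H^{-1}J_{yp}v+tH^{-1}J_{yq}w .
\end{equation}
\end{enumerate}
\end{lemma}

For an integer $L\ge2$, define the concave sequence of radii
\[
\rho_k:=\frac{\delta}{L}\Big(1+\frac{k(L-k)}{L^2}\Big),\qquad k=0,\dots,L .
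\]
The next lemma plays the role of the maximum-norm invariance lemma of \cite{chen}.

\begin{lemma}[Secant inequality for a chain]\label{lem:chain}
If $\delta$ is small enough, the following holds for all $L\ge2$ and $0<k<L$. Let $\dist(p,q)<\delta$ and $\bar y_j:=\gamma_{j/L}(p,q)$. If $\dist(y_{k\pm1},\bar y_{k\pm1})\le\rho_{k\pm1}$ and $\dist(y_k,\bar y_k)=\rho_k$, then
\[
\inp{f(y_k,y_{k-1})+f(y_k,y_{k+1})}{\Log_{y_k}\bar y_k}\ge\frac{\delta\rho_k}{L^3}.
\]
\end{lemma}

We fix such a $\delta$ for the rest of the paper.

\begin{proposition}\label{prop:realize}
Let $\cT\subset\M^m$ be a trap for a circuit field. For suitable $\tau$, $L$ and gains, the network produced by Algorithm~\ref{alg:build} has a trap whose projection onto the base agents is $\cT$.
\end{proposition}

\section{The Global Analysis}\label{sec:global}

By Proposition~\ref{prop:realize}, we need a circuit field with a non-consensus trap. This problem involves only the metric. If $\M$ has a noncontractible loop, the cycle argument of \cite{markdahl} solves it.

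\begin{lemma}\label{lem:loop}
If $\M$ is not simply connected, some circuit field has a non-consensus trap.
\end{lemma}

\subsection{Restricted Secant Inequality}
In this subsection $\M$ is simply connected. We begin with a configuration from which circuits can reach every point.

\begin{lemma}\label{lem:generate}
There are $m$ and $\Z\in\M^m$ with the following property. Every point of $\M$ has a neighborhood $U$ and a family of circuit functions $F_y$, $y\in U$, defined at $\Z$, such that $F_y(\Z)=y$. The $F_y$ differ only in their gate parameters, which depend smoothly on $y$.
\end{lemma}

Fix this $\Z$. It is not in $\cX^*$, because circuits applied to a consensus configuration produce only one point. Let $V:=\T_{\Z}\M^m$. For $y\in\M$, consider the set of linear responses available at $y$,
\[
\cK_y:=\{DF(\Z):\ F\text{ is a circuit function defined at }\Z,\ F(\Z)=y\}.
\]
It is a nonempty set of linear maps $V\to\T_y\M$. Let $y=\gamma_t(p,q)$ with $\dist(p,q)<\delta$ and $t\in(0,1)$. Feeding two circuit functions into a new gate and using \eqref{eq:P3} gives
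\begin{equation}\label{eq:gate}
(1-t)H^{-1}J_{yp}\,\cK_p+tH^{-1}J_{yq}\,\cK_q\subset\cK_y .
\end{equation}
The case $p=q=y$ shows that $\cK_y$ is convex. Put
\[
\cD_y:=\spn(\cK_y-\cK_y),\qquad \cW_y:=\rec\cK_y .
\]
The cone $\cW_y$ consists of the responses that can be amplified without limit. The next lemma says that each of them is also available with the opposite sign.

\begin{lemma}[Sign reversal]\label{lem:sign}
Each $\cW_y$ is a linear subspace. If $\dist(y,p)<\delta$, then $J_{yp}\cD_p=\cD_y$ and $J_{yp}\cW_p=\cW_y$. For every $H$ in \eqref{eq:gate}, $H^{-1}\cD_y\subset\cD_y$ and $H^{-1}\cW_y\subset\cW_y$.
\end{lemma}

Now let $\cS:=\cK_{z_1}\times\dots\times\cK_{z_m}\subset\End(V)$, where the factors are block rows. This is the set of differentials $DG(\Z)$ of all $m$-tuples $G$ of circuit functions with $G(\Z)=\Z$. It is convex and contains $I$. It is closed under products, because such tuples can be composed. The following algebraic lemma finds a stable element in a set of this kind.

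\begin{lemma}\label{lem:semigroup}
Let $V$ be a finite-dimensional Euclidean space, and let $\cB\subset\End(V)$ be an algebra that contains $I$ and is closed under adjoints. Let $\cS\subset\cB$ be convex, contain $I$ and be closed under products. Put $\cD=\spn(\cS-\cS)$ and $\cW=\rec\cS$, and suppose that $\cB\cD\subset\cD$ and $\cB\cW\subset\cW$. Then there is $S_0\in\cS$ whose powers converge to a matrix $E$ with $SE=E$ for every $S\in\cS$.
\end{lemma}

So the only perturbations that survive are those that no circuit can change. These turn out to be rigid motions. The isometry group of $\M$ is a compact Lie group whose Lie algebra consists of the Killing fields \cite[Chapter VI]{kn}. Hence
\[
\cO:=\{(\phi(z_1),\dots,\phi(z_m)):\ \phi\text{ is an isometry of }\M\}
\]
is a compact submanifold, possibly finite, and it is disjoint from $\cX^*$.

\begin{lemma}\label{lem:killing}
If $v\in V$ satisfies $Sv=v$ for every $S\in\cK_{z_1}\times\dots\times\cK_{z_m}$, then $v\in\T_{\Z}\cO$.
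\end{lemma}

\begin{proposition}[Restricted secant inequality]\label{prop:rsi}
If $\M$ is simply connected, there is a circuit field that vanishes on $\cO$ and satisfies \eqref{eq:rsi} near $\cO$ with $c=1/4$. Every sufficiently thin tube around $\cO$ is a non-consensus trap for it.
\end{proposition}

\subsection{Failure of Almost-Global Consensus}
The network of Algorithm~\ref{alg:build} has very unequal weights. To remove this feature, we replace each agent by a tightly coupled class of copies, and use the RSI once more to hold each class together. Let $C_f$ bound the operator norms of the covariant derivatives of $f$ in each of its arguments.

\begin{lemma}\label{lem:clone}
Let $Y_A$ have a non-consensus trap. Let $\tilde A$ be a network whose agents are divided into nonempty classes $C_i$, one for each agent of $A$, such that
\[
\sum_{v\in C_j}\tilde a_{uv}=a_{ij}\qquad\text{for all }u\in C_i,\ j\ne i .
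\]
For $u\ne v$, write $\tilde a_{uv}=K+r_{uv}$ if $u,v$ are in the same class, and $\tilde a_{uv}=r_{uv}$ otherwise. Put $r_{uu}=0$. If all row and column sums of $[|r_{uv}|]$ are at most $b$, and $K\min_i|C_i|>2C_fb$, then $Y_{\tilde A}$ has a non-consensus trap.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $\M$ be any closed connected Riemannian manifold of positive dimension, and let $f$ satisfy Assumption~\ref{as:f}.
\begin{enumerate}
\item There is a strongly connected digraph, without loops or multiple arcs and with all in-degrees and out-degrees equal, whose adjacency matrix has the following property. For a nonempty open set of initial states, the solution of \eqref{eq:flow} stays bounded away from $\cX^*$ for all positive times.
\item For every $\varepsilon>0$ there is a doubly stochastic matrix with positive entries that has the following property. If the initial states are independent and uniform on $\M$, the solution of \eqref{eq:flow} stays bounded away from $\cX^*$ with probability at least $1-\varepsilon$.
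\end{enumerate}
For the same networks, both statements hold for every consistent scheme with a small enough stepsize.
\end{theorem}

\begin{remark}
By Remark~\ref{rem:examples}, Theorem~\ref{thm:main} applies to the extrinsic coupling on $\St(d,r)$ for all $1\le r<d$. Thus the symmetry of the weights in the almost-global theorems of \cite{mtg18,mtg20,mb} and \cite[Theorem 1]{chen} cannot be weakened to double stochasticity, however large $d$ is.
\end{remark}

\section{Local Linear Convergence on the Sphere}\label{sec:sphere}

Theorem~\ref{thm:main} gives no bound on the number of agents. For \eqref{eq:sphere} the negative feedback can be written down directly. Let $z_0,\dots,z_d\in\Sph^{d-1}$ be the vertices of a regular simplex, so that $\sum_jz_j=0$ and $\sum_jz_jz_j^\top=\frac{d+1}{d}I_d$. The base agents $\X=(x_0,\dots,x_d)$ will stay near $\Z=(z_0,\dots,z_d)$. For $b\in\R^d$ with $\|b\|\le2$, put
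\[
\ell_b(\X):=\frac d{d+1}\sum_{j=0}^d(3+b^\top z_j)\,x_j .
\]
The coefficients are positive, and $\ell_b(\Z)=b$.

A \emph{relay} along unit vectors $u_1,\dots,u_k$ consists of agents $h_1,\dots,h_k$ with
\begin{equation}\label{eq:relay}
\begin{aligned}
\dot h_1&=K\,\p_{h_1}\Big(\kappa\sum_{j=0}^dx_j+\ell_{u_1}(\X)\Big),\\
\dot h_l&=K\,\p_{h_l}\big(h_{l-1}+\ell_{u_l-u_{l-1}}(\X)\big),\qquad l=2,\dots,k,
\end{aligned}
\end{equation}
where $K,\kappa>0$. Its \emph{output} is the vector $h_k+\ell_{-u_k}(\X)$. When $\X=\Z$, the relay rests at $h_l=u_l$ with output zero. To leading order in $\kappa$, it transmits a small change of $\sum_jx_j$ through the matrix $\kappa\,\p_{u_k}\cdots\p_{u_1}$.

For orthonormal vectors $a,b$, the \emph{loop} $(a,b)$ is the sequence
\[
a,\qquad \tfrac12(a+\sqrt3\,b),\qquad \tfrac12(-a+\sqrt3\,b),\qquad a .
\]
The product of its four projections annihilates $a$, fixes the orthogonal complement of $\{a,b\}$, and reverses $b$:
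\begin{equation}\label{eq:flip}
b\ \mapsto\ b\ \mapsto\ \tfrac14(-\sqrt3\,a+b)\ \mapsto\ \tfrac18(-\sqrt3\,a-b)\ \mapsto\ -\tfrac18b .
\end{equation}
Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. The first relay follows the loops $(\mathbf e_1,\mathbf e_2),\dots,(\mathbf e_1,\mathbf e_d)$, with consecutive loops sharing their endpoint. It has $3d-2$ agents. The second relay follows the loop $(\mathbf e_2,\mathbf e_1)$ and has four agents. With $o_1,o_2$ their outputs, the base agents obey
\begin{equation}\label{eq:base}
\dot x_j=\p_{x_j}\sigma,\qquad \sigma:=16\,o_1+o_2 .
\end{equation}
Equations \eqref{eq:relay} and \eqref{eq:base} are an instance of \eqref{eq:sphere} with $4d+3$ agents. The graph is strongly connected, since every agent listens to the base agents and the base agents listen to the last agent of each relay.

\begin{theorem}\label{thm:sphere}
Let $d\ge2$.
\begin{enumerate}
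\item For every $N\ge4d+3$ there is a strongly connected network of $N$ agents such that every solution of \eqref{eq:sphere} starting in a certain nonempty open set converges exponentially to a non-consensus equilibrium. Every consistent scheme with a small enough stepsize also converges to non-consensus equilibria from a nonempty open set, at a linear rate.
\item For $N\le d$, the flow \eqref{eq:sphere} achieves almost-global consensus on every strongly connected network.
\end{enumerate}
\end{theorem}

Part 2 is the known hemisphere argument \cite{ls,lifting}, which we include for comparison. Together, the two parts show that the dimension needed to guarantee almost-global consensus on all strongly connected networks of $N$ agents grows linearly in $N$. For undirected networks, $d=3$ suffices for every $N$.

\section{Conclusion}
No closed manifold of positive dimension supports almost-global consensus over all strongly connected directed graphs, for any fixed coupling that satisfies Assumption~\ref{as:f}. When the manifold has a noncontractible loop, the obstruction is the familiar twisted cycle. When it has none, holonomy lets a purely attractive network satisfy a restricted secant inequality around a non-consensus orbit. The result does not address protocols with memory or randomness, or couplings tuned to the number of agents. On $\Sph^{d-1}$, the smallest counterexample for the flow has between $d+1$ and $4d+3$ agents, and its exact size remains open.

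\section*{APPENDIX}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:robust}}]
By compactness there is $c>0$ such that, for each $l$, $D\psi_l[Y]\le-2c$ on $\{\X\in\cT:\psi_l(\X)\ge-c\}$. Choose $\eta$ with $\eta\|D\psi_l\|\le c$ on $\cT$. Then $D\psi_l[\xi]\le-c$ on this set, which gives part 1.

For small $\alpha>0$, uniformly in $\X$ and $\xi$, the point $\Exp_{\X}(\alpha\xi)$ lies in a fixed compact subset of $\Omega$. The value of $\psi_l$ there is at most $-c\alpha+O(\alpha^2)$ if $\psi_l(\X)\ge-c$, and at most $-c+O(\alpha)$ otherwise. Both bounds are negative for small $\alpha$. This proves part 2 and produces an interior point.

Finally, suppose that a curve as in the statement stays in $\cT$ up to a maximal finite time. At that time it is in the closed set $\cT$, and every active constraint has negative derivative. So it stays in $\cT$ a little longer, a contradiction.
\end{proof}

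\begin{proof}[\textbf{Proof of Lemma \ref{lem:tube}}]
Near $\cO$, write $\X=\Exp_{\bar\X}e$ with $e$ normal and $\|e\|=\dist(\X,\cO)$. Let $\beta(s)=\Exp_{\bar\X}(se)$ and $w(s)=\inp{\beta'(s)}{Y(\beta(s))}$. Then $w(0)=0$, $w'(0)=\inp{e}{\nabla_eY}$ and $w''=O(\|e\|^3)$ on $[0,1]$. Hence $w(1)\le-c\|e\|^2$ for small $e$. Since $\beta'(1)=-\Log_{\X}\bar\X$, this is \eqref{eq:rsi}. The vector $\beta'(1)$ is also the gradient at $\X$ of $\frac12\dist(\cdot,\cO)^2$, which is smooth near $\cO$. So thin tubes are traps.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:approx}}]
(1) On the coordinate ball of radius $3\rho$, the metric is $I+O(\rho^2)$ and the Christoffel symbols are $O(\rho)$. The shortest geodesic from $a$ to $b$, parametrized on $[0,1]$, has speed at most $2\rho$ and stays in this ball. Its coordinate acceleration is therefore $O(\rho^3)$, so $\Log_ab=b-a+O(\rho^3)$. Taking norms and using Assumption~\ref{as:f} gives \eqref{eq:P1}.

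(2) The map $J_{yp}$ is the inverse of the differential of $\Exp_y$ at $\Log_yp$. By the Jacobi equation, that differential is $P_{yp}^{-1}+O(\dist(y,p)^2)$. Next, $\Log_yp=-\grad_y\frac12\dist(y,p)^2$. Hence, for $v\in\T_y\M$ and $w\in\T_p\M$, both $\inp{J_{yp}w}{v}$ and $\inp{J_{py}v}{w}$ equal minus the mixed second derivative of $\frac12\dist^2$ in the directions $v$ and $w$.

(3) Differentiate the identity $(1-t)\Log_yp+t\Log_yq=0$, in which $y=\gamma_t(p,q)$. This gives $H\,D\gamma_t(p,q)[v,w]=(1-t)J_{yp}v+tJ_{yq}w$. The right side is onto, so $H$ is invertible.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:chain}}]
Use normal coordinates at $\bar y_k$. Since $\rho_j\le\frac{5\delta}{4L}$, all points involved lie within $3\delta/L$ of the origin. In these coordinates $\bar y_{k+1}+\bar y_{k-1}=0$ and $|y_k|=\rho_k$. By the Gauss lemma, $\inp{\xi}{\Log_{y_k}\bar y_k}=-\xi^\top y_k$ for every tangent vector $\xi$ at $y_k$. By \eqref{eq:P1},
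\[
f(y_k,y_{k-1})+f(y_k,y_{k+1})=(y_{k-1}-\bar y_{k-1})+(y_{k+1}-\bar y_{k+1})-2y_k+O(\delta^3/L^3),
\]
and $|y_{k\pm1}-\bar y_{k\pm1}|\le\rho_{k\pm1}+O(\delta^3/L^3)$. The inner product in the statement is therefore at least
\[
\rho_k\Big(2\rho_k-\rho_{k-1}-\rho_{k+1}-\frac{C\delta^3}{L^3}\Big)=\frac{\delta\rho_k}{L^3}\,(2-C\delta^2),
\]
where $C$ depends only on $\M$ and $f$. It suffices to take $C\delta^2\le1$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:realize}}]
Let $Y$ be the circuit field and $\eta$ the tolerance of $\cT$. We choose the parameters in order.

\emph{Choice of $\tau$.} By Assumption~\ref{as:f},
\[
\tau^{-1}f\big(x_i,\gamma_\tau(x_i,F_{ij}(\X))\big)=\Log_{x_i}F_{ij}(\X)+O(\tau^2)
\]
uniformly on $\cT$. Fix $\tau$ so that the field obtained by summing the left sides over $j$ is within $\eta/2$ of $Y$ on $\cT$.

\emph{Choice of $L$.} Let $\cT'$ consist of the configurations whose base agents $\X$ lie in $\cT$ and which satisfy, for each gate $g$ in turn and all $0<k<L$,
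\begin{equation}\label{eq:constraints}
\psi_{g,k}:=\tfrac12\dist(y_{g,k},\bar y_{g,k})^2-\tfrac12\rho_k^2\le0,\qquad \bar y_{g,k}:=\gamma_{k/L}(y_{g,0},y_{g,L}).
\end{equation}
Since $\cT$ is compact, there are $\delta_1<\delta_2<\delta$ such that, in the exact circuit, the arguments of every gate are at distance at most $\delta_1$ for all $\X\in\cT$.

We claim that the constraints up to gate $g$ force the representative of that gate to be within $o(1)$ of its exact output, uniformly as $L\to\infty$. Suppose that this holds for the earlier gates. Then $y_{g,0}$ and $y_{g,L}$ are within $o(1)$ of the exact arguments. For large $L$ they are at distance at most $\delta_2$, so \eqref{eq:constraints} is well defined. The claim for gate $g$ follows from $\rho_{k_g}\le2\delta/L$, from $|k_g/L-t_g|\le1/L$, and from the uniform continuity of $\gamma$ on pairs at distance at most $\delta_2$.

For large $L$, the set $\cT'$ is thus compact, and its constraints are smooth on a neighborhood of it. It projects onto $\cT$, because we may set $y_{g,k}=\bar y_{g,k}$ for each gate in turn. By the claim, we can fix $L$ so that the velocity of the base agents is within $\eta$ of $Y(\X)$ throughout $\cT'$. By Lemma~\ref{lem:robust}, the active constraints inherited from $\cT$ then have negative derivative. None of this depends on the gains.

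\emph{Choice of the gains.} The coupling $f$ is bounded. So the speeds of $y_{g,0}$ and $y_{g,L}$ are bounded in terms of the choices already made and of $K_1,\dots,K_{g-1}$. Hence the speed of $\bar y_{g,k}$ on $\cT'$ has a bound $b_g$ that does not depend on $K_g,K_{g+1},\dots$. Where $\psi_{g,k}=0$, Lemma~\ref{lem:chain} gives
\[
\frac{d}{dt}\psi_{g,k}\le-K_g\frac{\delta\rho_k}{L^3}+b_g\rho_k .
\]
Choose $K_g>b_gL^3/\delta$ for $g=1,2,\dots$ in turn. Then $\cT'$ is a trap.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:loop}}]
Use indices modulo $m$. Let $\Omega\subset\M^m$ be the set of closed geodesic polygons that have all sides shorter than $\delta$ and are not contractible. Among polygons with sides shorter than $\delta$, the free homotopy class is locally constant, so $\Omega$ is open. Let $\varphi(\X)=\frac12\sum_i\dist(x_i,x_{i+1})^2$. Subdividing a smooth noncontractible loop into arcs of equal length gives a point of $\Omega$ with $\varphi=O(1/m)$. Fix $m$ so that this value is less than $\delta^2/8$.

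By Sard's theorem, $\varphi|_\Omega$ has a regular value $c\in(\delta^2/8,\delta^2/4)$. The set $\cT=\{\X\in\Omega:\varphi(\X)\le c\}$ is nonempty. It is compact, because its polygons have sides at most $\delta/\sqrt2$, and it does not meet $\cX^*$. The circuit field $Y_i=\Log_{x_i}x_{i-1}+\Log_{x_i}x_{i+1}$ equals $-\grad\varphi$, so $\cT$ is a trap for it.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:generate}}]
Use normal coordinates at a point $y_0$, and take as inputs the $2^n$ points $\rho s$, $s\in\{-1,1\}^n$, for a small $\rho>0$. Perform $n$ rounds of gates. Round $a$ interpolates with parameter $t_a$ between the pairs whose labels differ only in coordinate $a$, which halves the number of points. Let $\Phi_\rho(t)$ be the final output.

The map $(\rho,t,v,w)\mapsto\rho^{-1}\gamma_t(\rho v,\rho w)$ extends smoothly to $\rho=0$, with value $(1-t)v+tw$. Hence $\rho^{-1}\Phi_\rho(t)$ extends smoothly to $\rho=0$, with value $(2t_a-1)_{a=1}^n$. By the implicit function theorem, for small $\rho$ there is $t\in(0,1)^n$ at which $\Phi_\rho$ has the value $y_0$ and an invertible differential. A local inverse of $\Phi_\rho$ gives the family $F_y$ on a neighborhood of $y_0$. Cover $\M$ by finitely many such neighborhoods, and let $\Z$ list all their input points.
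\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:sign}}]
Fix an element of $\cK_q$ in \eqref{eq:gate}. Taking differences in $\cK_p$, and rays in $\cl\cK_p$, gives
\begin{equation}\label{eq:push}
H^{-1}J_{yp}\cD_p\subset\cD_y,\qquad H^{-1}J_{yp}\cW_p\subset\cW_y .
\end{equation}
Given $y,p$ with $\dist(y,p)<\delta$, take $q=\Exp_y(-s\Log_yp)$ and $t=1/(1+s)$ for small $s>0$. Then $\dist(p,q)<\delta$ and $y=\gamma_t(p,q)$, and $H\to I$ as $s\to0$. Since $\cD_y$ and $\cW_y$ are closed,
\begin{equation}\label{eq:pushJ}
J_{yp}\cD_p\subset\cD_y,\qquad J_{yp}\cW_p\subset\cW_y .
\end{equation}

Divide a geodesic into $k$ equal pieces. By \eqref{eq:P2}, the product of the corresponding maps $J$ is parallel transport up to $O(1/k)$. So parallel transport along broken geodesics maps the cones $\cW$ into one another. Let $\Gamma$ be the closure of the group of parallel transports along broken geodesic loops at $y$. It is a compact group of orthogonal maps, and $\Gamma\cW_y\subset\cW_y$.

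The group $\Gamma$ fixes no nonzero vector. Indeed, a fixed vector extends by transport to a well-defined vector field. This field is smooth, being given locally by radial transport, and it is parallel. Its dual one-form is closed, and hence exact because $\M$ is simply connected. The field is thus a gradient on a closed manifold. It vanishes at some point and, being parallel, everywhere.

It follows that the Haar average $\int_\Gamma g\,dg$, which is the projection onto the fixed vectors, is zero. Let $W\in\cW_y$, and let $\lambda$ be a linear functional that is nonnegative on $\cW_y$. The continuous function $g\mapsto\lambda(gW)$ is nonnegative and has integral zero, so $\lambda(W)=0$. Thus no linear functional separates $-W$ from the closed convex cone $\cW_y$, and $-W\in\cW_y$. Hence $\cW_y$ is a subspace.

The maps $J_{yp}$ and $J_{py}$ are invertible, so comparing dimensions turns \eqref{eq:pushJ} into equalities. Substituting them into \eqref{eq:push} proves the statement about $H^{-1}$.
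\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:semigroup}}]
\emph{Step 1: removing the unbounded directions.} We have $\cW\subset\cD\subset\cB$. Since $-I\in\cB$, the cone $\cW$ is a subspace. Let $V_0$ be the common kernel of its elements, and let $\Pi$ be the orthogonal projection onto $V_0^\perp$. If $W_1,W_2,\dots$ is a basis of $\cW$, then $Q=\sum_kW_k^*W_k$ belongs to $\cW$, is self-adjoint, and has kernel $V_0$. So $\Pi=\chi(Q)Q$ for some polynomial $\chi$, and $\Pi\in\cW$.

Let $W\in\cW$ and $S\in\cS$. For all $s\ge0$ we have $(I+sW)S\in\cl\cS$, so $WS\in\cW$. Hence $SV_0\subset V_0$. It follows that
\[
\cS':=\{S(I-\Pi):S\in\cS\}
\]
is closed under products, because $S(I-\Pi)\tilde S(I-\Pi)=S\tilde S(I-\Pi)$. Moreover, $\cl\cS=\cW+(\cl\cS\cap\cW^\perp)$, and the second summand is bounded because its recession cone is $\{0\}$. Since $\cW(I-\Pi)=\{0\}$, the set $\cS'$ is bounded. Thus every element of $\cl\cS'$ has bounded powers.

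\emph{Step 2: choice of $S_0$.} Take $S_*\in\ri\cS$ and put $S_0=S_*(I-\Pi)\in\cS'$. The set $\ri\cS=\ri\cl\cS$ is invariant under translation by $\cW$, and $S_*\Pi\in\cW$. So $S_0\in\ri\cS$. In particular, $S_0=\theta I+(1-\theta)S_1$ for some $\theta\in(0,1)$ and $S_1\in\cS$.

By Step 1, the eigenvalues of $S_1|_{V_0}$ lie in the closed unit disc. Since $S_0V\subset V_0$, each nonzero eigenvalue of $S_0$ has the form $\theta+(1-\theta)\mu$ with $|\mu|\le1$. It therefore equals $1$ or has modulus less than $1$. The powers of $S_0$ are bounded, so the eigenvalue $1$ has no nontrivial Jordan block. Hence $S_0^k$ converges to a projection $E\in\cB$ with $S_0E=ES_0=E$.

\emph{Step 3: the range of $E$.} Let $R\in\cD$. For small $s$ of either sign, $S_0+sR\in\cS$. For $k\ge1$, the matrix $S_0^k(S_0+sR)S_0^k$ lies in $\cS$ and is unchanged by right multiplication by $I-\Pi$, so it lies in $\cS'$. Letting $k\to\infty$ gives $E+sERE\in\cl\cS'$. This matrix has spectral radius at most $1$, and its rank is at most $\operatorname{rank}E=\Tr E$. Consequently
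\[
\Tr E+s\Tr(RE)\le\Tr E
\]
for both signs of $s$. So $\Tr(RE)=0$ for every $R\in\cD$. Apply this to $E^*R^*R$, which is in $\cD$ because $E^*R^*\in\cB$. We get $\Tr\big((RE)^*RE\big)=0$, that is, $RE=0$. Taking $R=S-I$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:killing}}]
By hypothesis, every element of $\cD_{z_1}$ annihilates $v$. By Lemma~\ref{lem:sign} and the connectedness of $\M$, the same holds for every $\cD_y$. So $X(y):=Rv$ does not depend on the choice of $R\in\cK_y$, and $X(z_i)=v_i$. Locally $X(y)=DF_y(\Z)[v]$ with $F_y$ as in Lemma~\ref{lem:generate}, so $X$ is a smooth vector field.

By \eqref{eq:P3} and \eqref{eq:gate}, $X(\gamma_t(p,q))=D\gamma_t(p,q)[X(p),X(q)]$ whenever $\dist(p,q)<\delta$. As a function of $t$, the right side is the variation field of a family of geodesics. Hence $X$ is a Jacobi field along every geodesic $\beta:\R\to\M$, and $\inp{X}{\beta'}$ is an affine function of time. This function is bounded, so it is constant. Therefore $\inp{\nabla_\xi X}{\xi}=0$ for every tangent vector $\xi$, which means that $X$ is a Killing field. Its flow consists of isometries, so $v\in\T_{\Z}\cO$.
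\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:rsi}}]
We first verify the hypotheses of Lemma~\ref{lem:semigroup}. For $y,p\in\M$, let $\cB_{yp}$ be the set of linear maps $B:\T_p\M\to\T_y\M$ such that
\[
B\cD_p\subset\cD_y,\qquad B\cW_p\subset\cW_y,\qquad B^*\cD_y\subset\cD_p,\qquad B^*\cW_y\subset\cW_p .
\]
These sets are linear spaces by Lemma~\ref{lem:sign}, and the family is closed under composition and adjoints. By the same lemma and \eqref{eq:P2}, it contains $J_{yp}$ for $\dist(y,p)<\delta$, as well as each self-adjoint map $H^{-1}$ in \eqref{eq:gate}. Induction over the gates, using \eqref{eq:P3}, shows that the $j$-th block of every element of $\cK_y$ lies in $\cB_{yz_j}$.

Let $\cB$ be the set of block matrices $[B_{ij}]$ with $B_{ij}\in\cB_{z_iz_j}$. It is an algebra, it is closed under adjoints, and it contains $\cS$. We have $\spn(\cS-\cS)=\prod_i\cD_{z_i}$ and $\rec\cS=\prod_i\cW_{z_i}$. If $R$ has block rows $R_j$, the $i$-th block row of $BR$ is $\sum_jB_{ij}R_j$. So both sets are invariant under left multiplication by $\cB$.

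Lemmas~\ref{lem:semigroup} and~\ref{lem:killing} now give $S_0\in\cS$ with $S_0^k\to E$ and $EV\subset\T_{\Z}\cO$. Fix $k$ with $\|S_0^k-E\|\le\frac12$. Let $G$ be a tuple of circuit functions with $G(\Z)=\Z$ and $DG(\Z)=S_0^k$, and set $Y_i(\X)=\Log_{x_i}G_i(\X)$. Gates commute with isometries. Hence $Y$ is defined near $\cO$, is equivariant, and vanishes on $\cO$. If $e$ is normal to $\cO$ at $\Z$, then $\inp{e}{Ee}=0$, and so
\[
\inp{e}{\nabla_eY}=\inp{e}{(S_0^k-I)e}=\inp{e}{(S_0^k-E)e}-\|e\|^2\le-\tfrac12\|e\|^2 .
\]
By equivariance, the same bound holds at every point of $\cO$. Apply Lemma~\ref{lem:tube}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:clone}}]
Let $\Delta$ be the submanifold of configurations that are constant on each class. On $\Delta$, every agent of $C_i$ has the velocity that $Y_A$ assigns to agent $i$. So $Y_{\tilde A}$ is tangent to $\Delta$.

A vector $e$ is normal to $\Delta$ exactly when $\sum_{u\in C_i}e_u=0$ for all $i$. By Assumption~\ref{as:f}, the derivative of $f$ at $(x,x)$ in the direction $(e_u,e_v)$ is $e_v-e_u$. For $u\in C_i$, the weights $K$ therefore contribute $K\sum_{v\in C_i}(e_v-e_u)=-K|C_i|e_u$ to the $u$-th block of $\nabla_eY_{\tilde A}$. Hence
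\begin{align*}
\inp{e}{\nabla_eY_{\tilde A}}&\le-K\min_i|C_i|\,\|e\|^2+C_f\sum_{u,v}|r_{uv}|\big(\|e_u\|^2+\|e_u\|\|e_v\|\big)\\
&\le-\big(K\min_i|C_i|-2C_fb\big)\|e\|^2 .
\end{align*}
By Lemma~\ref{lem:tube}, all thin tubes around $\Delta$ are traps.

Let $\cT$ be the non-consensus trap for $Y_A$, with tolerance $\eta$, and select one agent from each class. In a thin enough tube, the velocity of the selected agents is within $\eta$ of $Y_A$ evaluated at their states. The configurations of this tube whose selected agents lie in $\cT$ form a non-consensus trap.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Lemma~\ref{lem:loop} or Proposition~\ref{prop:rsi}, followed by Proposition~\ref{prop:realize}, some network $A$ has a non-consensus trap. Set its diagonal to zero. By Lemma~\ref{lem:robust}, we may perturb the other entries so that they are positive and rational.

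Call a network \emph{balanced} if each row sum equals the corresponding column sum. The irreducible Markov chain with rates $a_{ij}$ has a positive rational stationary vector. So there are positive integers $\pi_i$ with $\sum_i\pi_ia_{ij}=\pi_j\sum_ka_{jk}$ for all $j$. Apply Lemma~\ref{lem:clone} with $|C_i|=\pi_i$. Use the weight $a_{ij}/\pi_j$ for $u\in C_i$, $v\in C_j$, $i\ne j$, and a large integer weight $K$ inside each class. For an agent of $C_j$, the row sum and the column sum both equal $\sum_ka_{jk}+K(\pi_j-1)$. We have obtained a balanced network with positive rational off-diagonal weights and a non-consensus trap $\cT$. Call it $A$ from now on. Multiplying $A$ by a positive constant does not affect its traps.

(1) Scale $A$ to have integer entries, and put $s_i=\sum_ja_{ij}=\sum_ja_{ji}\ge1$. For an integer $q>\max_is_i$, let $C_i=\{i\}\times\mathbb{Z}/q\mathbb{Z}$. Let agent $(i,u)$ listen with weight one to
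\[
(j,u+k)\quad(j\ne i,\ 1\le k\le a_{ij})\qquad\text{and}\qquad(i,u+k)\quad(s_i\le k\le q-1).
\]
There are no loops or multiple arcs, and all in-degrees and out-degrees equal $q$. The arcs with $k=q-1$ form a cycle through each class, and every class listens to every other, so the digraph is strongly connected. For large $q$, Lemma~\ref{lem:clone} applies with $K=1$ and $b=2\max_is_i$. The conclusion follows from Lemma~\ref{lem:robust} and \eqref{eq:scheme}.

(2) Scale $A$ so that its row sums are at most $\frac12$. Let $\eta$ be the tolerance of $\cT$ for the scaled network, and let $\omega>0$ be the normalized volume of $\cT$. Take $q$ disjoint copies of $A$, with $(1-\omega)^q\le\varepsilon$. Join all pairs of agents from different copies, in both directions, with a common weight $w>0$. Take $w$ so small that all row sums stay below one and the velocity of each copy changes by at most $\eta/2$. Filling in the diagonal gives a positive doubly stochastic matrix.

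With probability at least $1-\varepsilon$, some copy starts in $\cT$. By Lemma~\ref{lem:robust}, it remains there under the flow. It also remains there under a consistent scheme, once $\alpha\le\alpha_0$ and the right side of \eqref{eq:scheme} is at most $\alpha\eta/2$ everywhere. Since $\cT$ is compact and contains no consensus state, the whole configuration stays bounded away from $\cX^*$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sphere}}]
(1) We use \eqref{eq:relay} and \eqref{eq:base}. If $N>4d+3$, append further copies of $\mathbf e_1$ to the sequence of the first relay. This does not change its product of projections.

\emph{The feedback has the right sign.} For $\X$ near $\Z$, define the rest positions $\bar h_l(\X)\in\Sph^{d-1}$ of a relay, and numbers $\nu_l(\X)>0$, recursively by
\[
\nu_1\bar h_1=\kappa\sum_jx_j+\ell_{u_1}(\X),\qquad \nu_l\bar h_l=\bar h_{l-1}+\ell_{u_l-u_{l-1}}(\X).
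\]
They are smooth, with $\bar h_l(\Z)=u_l$ and $\nu_l(\Z)=1$. Let $\bar\sigma(\X)$ be the value of $\sigma$ when both relays are at rest, so that $\bar\sigma(\Z)=0$. Define a $d\times d$ matrix $Q(\X)$ by
\[
Q(\X)y:=D\bar\sigma(\X)\big[(\p_{x_j}y)_{j=0}^d\big].
\]
We have $\sum_j\p_{z_j}=\frac{d^2-1}{d}I_d$, and the derivative of normalization at a unit vector $u$ is $\p_u$. By \eqref{eq:flip}, the products of projections along the two relays are $-\frac18\p_{\mathbf e_1}$ and $\diag(-\frac18,0,1,\dots,1)$. The chain rule gives
\[
Q(\Z)=\kappa\,\frac{d^2-1}{d}\,\diag\big(-\tfrac18,-2,-1,\dots,-1\big)+Q_0,
\]
where $Q_0$ comes from the terms $\ell_b$ and does not depend on $\kappa$. Fix $\kappa$ so that $y^\top Q(\Z)y\le-3\|y\|^2$ for all $y$. Then $y^\top Q(\X)y\le-2\|y\|^2$ for $\X$ near $\Z$.

\emph{A secant inequality for the relays.} Put $e_l=h_l-\bar h_l(\X)$ and $e_0=0$, so that $\dot h_l=K\p_{h_l}(\nu_l\bar h_l+e_{l-1})$. As in \cite{chen}, we use that the normal part of a chord is quadratic: $h_l^\top e_l=\frac12\|e_l\|^2$. Therefore
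\[
\inp{e_l}{\p_{h_l}\bar h_l}=-\|\p_{h_l}e_l\|^2=-\|e_l\|^2\big(1-\tfrac14\|e_l\|^2\big).
\]
Choose a small ball $\mathcal U$ around the equilibrium $\X=\Z$, $h_l=u_l$, on whose closure the bound on $Q$ holds and $\nu_l(1-\frac14\|e_l\|^2)\ge\frac34$ for all relay agents. The ball does not depend on $K$. On it,
\[
K^{-1}\langle e_l,\dot h_l\rangle\le-\tfrac34\|e_l\|^2+\|e_l\|\|e_{l-1}\|\le-\tfrac12\|e_l\|^2+\|e_{l-1}\|^2 .
\]
Let $\|e\|_*^2$ be the sum of $4^{-l}\|e_l\|^2$ over both relays. Summing with these weights gives
\[
\sum4^{-l}\langle e_l,\dot h_l\rangle\le-\frac K4\|e\|_*^2 .
\]

\emph{Linear rate.} Let $\Lambda=\|\bar\sigma(\X)\|^2+\|e\|_*^2$. We have $\frac{d}{dt}\bar\sigma=Q(\X)\sigma$, $\sigma=\bar\sigma+O(\|e\|_*)$ and $\frac d{dt}\bar h_l=O(\|\sigma\|)$, with constants independent of $K$. Hence, on $\mathcal U$,
\[
\tfrac12\dot\Lambda\le-2\|\bar\sigma\|^2+C\|\bar\sigma\|\|e\|_*-\Big(\frac K4-C\Big)\|e\|_*^2
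\]
for some $C$ independent of $K$. Fix $K\ge4+4C+C^2$. Then $\dot\Lambda\le-2\Lambda$ on $\mathcal U$.

The full vector field satisfies $\|Y_A\|\le C'\sqrt\Lambda$ on $\mathcal U$ for some $C'$. So a solution travels a distance of at most $C'\sqrt{\Lambda(0)}$ while it remains in $\mathcal U$. If it starts close enough to the center, where $\Lambda=0$, it never leaves $\mathcal U$ and converges exponentially to a point with $\Lambda=0$. This point is an equilibrium. It is not in $\cX^*$, because its base agents are close to the simplex.

For a consistent scheme, write $\Lambda=\|\Phi\|^2$, where $\Phi=(\bar\sigma,(2^{-l}e_l))$ is smooth. By \eqref{eq:scheme}, one step changes $\Phi$ by $\alpha D\Phi[Y_A]+O(\alpha^2\sqrt\Lambda)$. Hence $\Lambda^+\le(1-2\alpha+O(\alpha^2))\Lambda\le(1-\alpha)\Lambda$ for small $\alpha$. Each step has length $O(\alpha\sqrt\Lambda)$, and $\sum_{k\ge0}\alpha(1-\alpha)^{k/2}\le2$. The total distance traveled is again $O(\sqrt{\Lambda(0)})$, and the same conclusion follows.

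(2) If $N\le d$, almost every initial configuration is linearly independent. Then there is a unit vector $y$ such that $c_i:=y^\top x_i>0$ for all $i$ at time zero. While the $c_i$ are positive, $\dot c_i\ge\sum_ja_{ij}(c_j-c_i)$, so $\min_ic_i$ never decreases. The vectors $w_i=x_i/c_i$ satisfy
\[
\dot w_i=\sum_ja_{ij}\frac{c_j}{c_i}\,(w_j-w_i).
\]
This is a linear consensus system. Its weights are continuous and bounded, and they are bounded below by a positive constant on the arcs of a fixed strongly connected graph. For such systems, all $w_i$ converge to a common limit \cite{moreau}. Since $y^\top w_i=1$, the limit is nonzero, and the states $x_i=w_i/\|w_i\|$ reach consensus.
\end{proof}

\end{document}
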